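\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\EE{\mathbb E}
\def\cI{\mathcal I}\def\pI{{\partial\mathcal I}}\def\cF{\mathcal F}
\def\cE{\mathcal E}\def\cM{\mathcal M}\def\cT{\mathcal T}
\def\cL{\mathcal L}\def\cN{\mathcal N}\def\n{\mathsf n}
\def\d{\mathrm d}\def\e{\mathrm e}\def\i{\mathrm i}\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title{A Fluctuation Theorem for the Heat Flux\\ in an Anomalous Conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\small\noindent{\bf Abstract.}
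The unpinned harmonic chain with random exchanges of momenta is a standard model of anomalous heat conduction. We consider such a chain, with $N$ springs and fixed ends, between two Langevin reservoirs whose friction equals the exchange rate. We prove that the heat transferred in the steady state during a time $t\gg N^{3/2}$ obeys a global large deviation principle with speed $t/\sqrt N$. The rate function is determined by a convex nonlocal variational problem. It satisfies the fluctuation relation and differs from the one given by the additivity principle.}

\section{Introduction}

The large deviations of the heat flux through a system of size $N$ are well described in two regimes. Harmonic networks conduct ballistically, and their cumulant generating function is an integral over frequencies~\cite{SD,JPS,DHP}. In diffusive systems the flux is of order $1/N$, and its large deviations are predicted by the additivity principle of Bodineau and Derrida~\cite{BD} and by macroscopic fluctuation theory~\cite{MFT}; see~\cite{BGL} for rigorous results on lattice gases.

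One-dimensional systems which conserve momentum typically belong to neither regime. Hurtado and Garrido~\cite{HG} asked how the additivity principle extends to these \emph{anomalous} conductors. Their flux fluctuations have been simulated for hard particles~\cite{BDG} and computed for independent L\'evy walkers~\cite{DSD}. To our knowledge, the scaling limit of the rate function has not been derived for any anomalous oscillator chain.

The best understood example is the harmonic chain with a noise conserving energy and momentum~\cite{BBO}. On the line, its energy spreads according to a fractional heat equation of order $3/4$~\cite{JKO,BGJ}. Averaged energy transport in a chain with free ends between two reservoirs is analysed in~\cite{KO}. For fixed ends, Lepri, Mej\'{\i}a-Monasterio and Politi~\cite{LMP} found a mean steady flux of order $N^{-1/2}$, with an explicit constant, by a formal continuum expansion. These results concern typical behavior. Large deviations raise two further difficulties.
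\begin{itemize}
\item Local energies have only exponential tails, so the usual superexponential replacement estimates are unavailable.
\item The heat is carried by about $\sqrt N$ long waves, which are not in local equilibrium. Their fluctuations are not Gaussian on the scale of interest.
\end{itemize}

Our starting point is the method of Damak, Hammami and Pillet~\cite{DHP}, which builds on~\cite{JPS}. They attach one counting parameter to each reservoir of a harmonic network and remove the exponential weight by means of the maximal solution of an algebraic Riccati equation. Our process is not Gaussian. We therefore apply this construction to an auxiliary harmonic network with a fictitious reservoir on every bond, and show that its Riccati solution also removes the weight for the true process, up to negligible errors. For the model of~\cite{LMP}, with reservoir friction equal to the exchange rate, we obtain the following.
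\begin{itemize}
\item We compute the scaling limit of the cumulant generating function at arbitrary temperatures. It is expressed through one function with no free parameter.
\item We prove that this limit is steep. A global large deviation principle (LDP) and a global fluctuation relation (FR) follow.
\item We prove the formula of~\cite{LMP} for the mean flux, and show that the additivity principle fails even if the conductivity is allowed to depend on $N$.
\end{itemize}

Several ingredients have precedents. For velocity flips, the Gaussian mixture structure of the steady state and the comparison of its covariance with that of self-consistent reservoirs are discussed in~\cite{BKLL}. Saddle points over internal counting parameters are familiar in mesoscopic physics~\cite{PJSB}. For diffusive noisy fermions, \cite{CRD} uses a random Riccati equation and argues that the quenched and annealed generating functions agree to leading order.

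Section~\ref{S:model} defines the model and the auxiliary network. Section~\ref{S:res} states the results, and Section~\ref{S:ex} works out two consequences. The proofs are in Section~\ref{S:proofs}.

\section{The model}\label{S:model}

\subsection{Setup}

\begin{quote}
{\bf Notations and conventions.} The product $u\cdot v$ is bilinear, also for complex vectors. $M^\top$ and $M^*$ are the transpose and the adjoint of $M$, and $\|M\|$, $\|M\|_2$, $\|M\|_1$ are its operator, Hilbert--Schmidt and trace norms. Vectors of $\C^N$ are identified with diagonal matrices. Constants $c,C>0$ do not depend on $N$ or $t$. Limits are taken as $N\to\infty$ along an arbitrary sequence $t=t_N$ with $t/N^{3/2}\to\infty$.
\end{quote}

The chain has momenta $p_1,\dots,p_{N-1}$ and spring elongations $r_1,\dots,r_N$. Its ends are fixed, so that $p_0=p_N=0$ and $\sum_jr_j=0$. Let $\Gamma$ be the Euclidean space of these $x=(p,r)$, and $H=\frac12|x|^2$ the energy. We write Hamilton's equations
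\[
\dot r_j=p_j-p_{j-1},\qquad \dot p_j=r_{j+1}-r_j
\]
as $\dot x=\Omega x$, where $\Omega^\top=-\Omega$. Define $n_1,\dots,n_N\in\Gamma$ by
\[
n_j\cdot x=(p_j-p_{j-1})/\sqrt2,
\]
and let $\n:\R^N\to\Gamma$ have columns $n_j$. For $j\in\cI=\{2,\dots,N-1\}$ one has $|n_j|=1$, and the reflection $R_j=1-2n_jn_j^\top$ exchanges $p_{j-1}$ and $p_j$. The reservoirs are indexed by $\pI=\{1,N\}$ and have temperatures $T_1=T_L$ and $T_N=T_R$, with $T_L\ge T_R>0$. For fixed $\nu>0$, the dynamics is
\begin{equation}\label{sde}
\d x=\Omega x\,\d t+\sum_{i\in\pI}n_i\big(-2\nu\,n_i\cdot x\,\d t+2\sqrt{\nu T_i}\,\d B_i\big)+\sum_{j\in\cI}(R_j-1)x(t-)\,\d\cN_j .
\end{equation}
The $B_i$ are Wiener processes and the $\cN_j$ are Poisson processes of rate $\nu$, all independent. Thus the first and last particles feel Langevin forces with friction $\nu$.

Given the exchanges, the homogeneous part of~\eqref{sde} is a contraction. It is a strict contraction over any unit time interval without exchanges, because $n_1$ is cyclic for $\Omega$. Starting the equation at time $-\infty$ therefore yields the unique invariant measure $\mu$. It is a mixture of centered Gaussian measures. Their covariances lie between $T_R$ and $T_L$, since they increase with the temperatures and equal $T$ when $T_L=T_R=T$.

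\subsection{The heat flux and an auxiliary network}

The heat delivered to the cold reservoir is
\[
Q(t)=\int_0^t\nu\big(p_{N-1}^2-T_R\big)\d s-2\sqrt{\nu T_R}\int_0^tn_N\cdot x\,\d B_N .
\]

The following formal argument only serves to motivate the definitions. Replace the exchange on each bond $j\in\cI$ by a Langevin reservoir acting along $n_j$, with temperature $\vartheta_j$ and counting parameter $\xi_j$. The result is a harmonic network with drift and scattering matrix
\[
A=\Omega-2\nu\,\n\n^\top,\qquad S(\omega)=1-4\nu\,\n^\top(\i\omega-A)^{-1}\n .
\]
Since the exchanges supply no energy, one expects the true generating function to be a stationary value of that of the network with respect to the internal parameters $\vartheta_j,\xi_j$. At the center $\xi=(2\vartheta)^{-1}$ of the fluctuation symmetry~\cite{DHP}, stationarity in $\xi$ is automatic. With $\xi=\e^\theta$, the generating function of the network at this point is $-\cF_N(\theta)$, where
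\begin{equation}\label{FN}
\cF_N(\theta)=\int_\R f_N(\omega,\theta)\frac{\d\omega}{4\pi},\qquad
f_N=\log\det\frac{1+B}2,\qquad B=\xi^{-1/2}S^*\xi S\xi^{-1/2}.
\end{equation}
This suggests minimizing $\cF_N$ with $\theta_1$ and $\theta_N$ fixed.

\section{Main results}\label{S:res}

\subsection{The limiting cumulant generating function}

Extend a real $\theta\in C([0,1])$ to an even $2$-periodic function. For $m>0$, let $\gamma_m(\theta)$ be the largest Lyapunov exponent of the system
\begin{equation}\label{ode}
u'=m\e^{-\theta}v,\qquad v'=m\e^{\theta}u .
\end{equation}
We shall see that $\gamma_m$ is convex in $\theta$ and that $\gamma_m\ge m$. Set
\[
\cF(\theta)=\frac1\pi\int_0^\infty\big(\gamma_m(\theta)-m\big)\frac{\d m}{\sqrt{2m}},\qquad
\cM(a)=\inf\{\cF(\theta)\,|\,\theta(1)-\theta(0)=a\},
\]
and
\[
\eps_N=(\nu N)^{-1/2},\qquad z(\lambda)=1-(1-\lambda T_L)(1+\lambda T_R).
\]

\begin{theo}\label{T:cgf}
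\begin{enumerate}[(1)]
\item There is a unique finite measure $\varsigma$ on $[0,1]$ such that the function
\[
G(z)=-\int\frac{\log(1-z\tau)}\tau\,\varsigma(\d\tau),\qquad z\in\C\setminus[1,\infty[,
\]
satisfies $G(-\sinh^2(a/2))=-\cM(a)$ for all $a>0$.
\item For all $\lambda\in\,]-1/T_R,1/T_L[$,
\[
\lim\frac1{t\eps_N}\log\EE_\mu\big[\e^{\lambda Q(t)}\big]=G(z(\lambda)).
\]
\item One has $G'(z)\ge c(1-z)^{-1/2}$ for $\frac12\le z<1$, and
\[
G'(0)=\frac{\pi^{3/2}}{8(\sqrt8-1)\zeta(3/2)} .
\]
\end{enumerate}
\end{theo}

\subsection{A global Fluctuation Theorem}

\begin{theo}\label{T:ldp}
Let $I(\varphi)=\sup\{\lambda\varphi-G(z(\lambda))\,|-1/T_R<\lambda<1/T_L\}$. Then $I$ is a finite good rate function, and for every Borel set $F\subset\R$, with interior $\dot F$ and closure $\bar F$,
\[
-\inf_{\dot F}I\le\liminf\frac1{t\eps_N}\log\PP_\mu\Big[\frac{Q(t)}{t\eps_N}\in F\Big]
\le\limsup\frac1{t\eps_N}\log\PP_\mu\Big[\frac{Q(t)}{t\eps_N}\in F\Big]\le-\inf_{\bar F}I .
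\]
Moreover, $I(-\varphi)-I(\varphi)=(T_R^{-1}-T_L^{-1})\varphi$ for all $\varphi\in\R$.
\end{theo}

\noindent{\bf Discussion.}
1. Since $t_N$ may grow arbitrarily fast, the results include the limit $t\to\infty$ followed by $N\to\infty$.

\noindent 2. The measure $\varsigma(\d\tau)/\tau$ is the limiting density of the transmission eigenvalues of the chain, viewed as a time-dependent scatterer.

\noindent 3. The equality of friction and exchange rate lets us diagonalize $A$ in the normal modes. We expect the same limit for other frictions, but do not prove it. Free ends are not covered either.

\section{Examples}\label{S:ex}

\subsection{The mean flux}

Pointwise convergence of convex functions to a differentiable limit implies convergence of the derivatives. At $\lambda=0$, Theorem~\ref{T:cgf} gives
\[
\frac1t\,\EE_\mu[Q(t)]=\frac{T_L-T_R}{8(\sqrt8-1)\zeta(3/2)}\sqrt{\frac{\pi^3}{\nu N}}+o(N^{-1/2}),
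\]
which is the formula of~\cite{LMP}.

\subsection{Failure of the additivity principle}

The conductance just found does not depend on temperature. For such a conductor the additivity principle predicts that $G(z)$ is a multiple of $\arcsin^2\sqrt z$, see~\cite{BD,ILW}. Equivalently, $\cM(a)$ would be a positive multiple of $a^2$.

Take $\theta(x)=ax$ on $[0,1]$. In the variables $(\e^{\theta/2}u,\e^{-\theta/2}v)$ the matrix of~\eqref{ode} has norm $(m^2+a^2/4)^{1/2}$. Hence
\[
\cM(a)\le\frac1\pi\int_0^\infty\Big(\sqrt{m^2+a^2/4}-m\Big)\frac{\d m}{\sqrt{2m}}=Ca^{3/2}.
\]
By analyticity, the prediction fails on every interval of $\lambda$, at all temperatures.

\section{Proofs}\label{S:proofs}

We first show that it is enough to study the center of symmetry at nearby temperatures (Section~\ref{s:cond}). We then analyse the auxiliary network (Sections~\ref{s:lin}--\ref{s:ric}) and compare it with the true process (Section~\ref{s:comp}).

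\subsection{Conditioning on the exchanges}\label{s:cond}

Fix the exchanges in $[0,t]$. Replace $\sqrt{T_i}\,\d B_i$ in~\eqref{sde} by $f_i\,\d t$, and set $g_i=f_i-2\sqrt\nu\,n_i\cdot x$. Then $\frac{\d}{\d t}|x|^2=\sum_i(f_i^2-g_i^2)$, and the equation can be solved backwards from $x(t)$ and $g$. Thus
\[
\mathcal U:(x(0),f_1,f_N)\mapsto(x(t),g_1,g_N)
\]
is an orthogonal map of $\Gamma\oplus L^2[0,t]\oplus L^2[0,t]$. Let $\Pi$ project on the last summand. Let $\tau_n\in[0,1]$ be the squared singular values of the Hilbert--Schmidt operator $\Pi\,\mathcal U(1-\Pi)$, and set
\[
\cT(z)=-\frac12\sum_n\log(1-z\tau_n).
\]

\begin{lemm}\label{L:cond}
Let $\mu_L$ be the Gibbs measure at temperature $T_L$, and let $-1/T_R<\lambda<1/T_L$.
\begin{enumerate}[(1)]
\item $\log\EE_{\mu_L}[\e^{\lambda Q(t)}|\cN]=\cT(z(\lambda))$. The same holds for $\mu$, up to an error bounded by $CN$.
\item For $z<1$, adding one exchange changes $\cT(z)$ by at most $\frac12|\log(1-z)|$.
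\end{enumerate}
\end{lemm}

\begin{proof}
{\bf(1)} Under $\PP_{\mu_L}$ the input is Gaussian with covariance $T=T_L(1-\Pi)+T_R\Pi$. With $\Pi'=\mathcal U^\top\Pi\,\mathcal U$, the centered part of $Q$ is the Wick-ordered quadratic form of the Hilbert--Schmidt operator $\frac12(\Pi'-\Pi)$. The mean of $Q$ is linear in $(T_L,T_R)$, vanishes for $T_L=T_R$, and equals $\frac12T_L\sum\tau_n$ for $T_R=0$. It is therefore $\frac12(T_L-T_R)\sum\tau_n$.

On the range of $\Pi$, the operator $\Pi\,\mathcal U\Pi$ is the identity minus a Volterra operator, hence invertible. By the normal form for two projections~\cite{Ha}, the space splits into a part where $\Pi=\Pi'$ and planes where
\[
T=\begin{bmatrix}T_R&0\\0&T_L\end{bmatrix},\qquad
\Pi'-\Pi=\begin{bmatrix}-\tau_n&\sqrt{\tau_n(1-\tau_n)}\\ \sqrt{\tau_n(1-\tau_n)}&\tau_n\end{bmatrix}.
\]
In such a plane $\det(1-\lambda T(\Pi'-\Pi))=1-z(\lambda)\tau_n$, which is positive on the whole interval of $\lambda$. Gaussian integration gives the formula.

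The covariance of the tilted input is bounded uniformly in $\tau_n\in[0,1]$, so the tilted mean of $H(x(0))$ is at most $CN$. Since $\e^{-CH}\le\d\mu/\d\mu_L\le\e^{CN}$, Jensen's inequality gives the statement for $\mu$.

{\bf(2)} An added exchange is a rank one perturbation of $\mathcal U$, so the old and new singular values interlace.
\end{proof}

Now choose $\xi_1=1$, $\xi_N=\e^a$, $T_i=(2\xi_i)^{-1}$ and $\lambda=1-\e^a$. Then $z(\lambda)=-\sinh^2(a/2)$. If $\Phi_i$ is the heat received from reservoir $i$, energy conservation gives
\[
\lambda Q=\xi_1\Phi_1+\xi_N\Phi_N-H(x(t))+H(x(0)).
\]
By Girsanov's theorem, the weight $\e^{\xi_1\Phi_1+\xi_N\Phi_N}$ turns the generator between exchanges into
\[
\Omega x\cdot\nabla+\nu\sum_{i\in\pI}\big(\xi_i^{-1}(n_i\cdot\nabla)^2-\xi_i(n_i\cdot x)^2+|n_i|^2\big).
\]
The potential is bounded above, so the Feynman--Kac formula applies. The adjoint evolution maps $\e^{-H}$ to a multiple of $\e^{-x\cdot Y_sx/2}$, where $Y_0=1$,
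\begin{equation}\label{Y}
\dot Y=[\Omega,Y]+2\nu\sum_{i\in\pI}\big(\xi_in_in_i^\top-\xi_i^{-1}Yn_in_i^\top Y\big),
\end{equation}
and $Y\to R_jYR_j$ at exchanges. Consequently
\begin{equation}\label{TY}
\cT\big(-\sinh^2\tfrac a2\big)=-\nu\int_0^t\sum_{i\in\pI}\big(\xi_i^{-1}n_i\cdot Y_sn_i-|n_i|^2\big)\d s-\frac12\log\det\frac{1+Y_t}2 .
\end{equation}

\subsection{Linear estimates for the auxiliary network}\label{s:lin}

The matrix $L=2\n^\top\n$ is minus the discrete Neumann Laplacian. Its eigenvectors are $c_k(j)=\cos k(j-\frac12)$, $k\in\frac\pi N\{0,\dots,N-1\}$, with eigenvalues $\omega_k^2$, where $\omega_k=2\sin(k/2)$. The space $\Gamma$ is the orthogonal sum of the planes spanned by $\n c_k$ and $\Omega\n c_k$, $k\ne0$. In these modes
\begin{equation}\label{modes}
A=\begin{bmatrix}-\nu\omega_k^2&-\omega_k\\ \omega_k&0\end{bmatrix},\qquad
S(\omega)c_k=\mathsf s(\omega,k)c_k,\qquad
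\mathsf s=\frac{\omega_k^2-\omega^2-\i\nu\omega\omega_k^2}{\omega_k^2-\omega^2+\i\nu\omega\omega_k^2}.
\end{equation}
So $S$ is unitary and symmetric, $S(-\omega)=S(\omega)^*$, $A$ is stable, and
\begin{equation}\label{gram}
4\nu\int_0^\infty\e^{sA^\top}\n\n^\top\e^{sA}\d s=1 .
\end{equation}
We write $P_\Lambda$ for the projection on the modes $k\le\Lambda N^{-1/2}$, both in $\C^N$ and in $\Gamma$. It commutes with $A$, and $P_\Lambda\n=\n P_\Lambda$.

Let $\hat\phi_s(k)$ be the eigenvalue of $\n^\top\e^{sA}\n$ on $c_k$. By~\eqref{modes} it extends to a smooth, even, $2\pi$-periodic function of $k$. If $\phi_s$ is its inverse Fourier transform on $\Z/2N\Z$, then
\[
\kappa_{jl}(s):=4\nu(n_l\cdot\e^{sA}n_j)^2=4\nu\big(\phi_s(l-j)+\phi_s(l+j-1)\big)^2 .
\]
By~\eqref{gram}, the numbers $\kappa_{jl}=\int_0^\infty\kappa_{jl}(s)\d s$ satisfy $\sum_l\kappa_{jl}=|n_j|^2$. Plancherel's formula expresses their Dirichlet form as
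\[
\cE(h)=\frac12\sum_{j,l}\kappa_{jl}|h_j-h_l|^2=\frac1{4\nu}\int\|[S(\omega),h]\|_2^2\frac{\d\omega}{4\pi}.
\]
We write $\cE^\circ$ and $\cF_N^\circ$ when the frequency integrals are restricted to $|\omega|\le1$. Let $d(x)$ be the distance from $x$ to $2N\Z$.

\begin{lemm}\label{L:form}
\begin{enumerate}[(1)]
\item $|h_j-h_l|^2\le C|j-l|^{1/2}\cE^\circ(h)$ for all $h\in\C^N$.
\item If $|h_j-h_l|\le|j-l|/N$ for all $j,l$, then $\|[S(\omega),h]\|_2^2\le C(1+N\omega^2)^{-1}$. In particular, $\cE(h)\le CN^{-1/2}$.
\end{enumerate}
\end{lemm}

\begin{proof}
{\bf(1)} By~\eqref{modes},
\begin{equation}\label{Sres}
S=\frac{1-\i\nu\omega}{1+\i\nu\omega}\Big[1-\frac{2\i\nu\omega^3}{1+\nu^2\omega^2}\Big(L-\frac{\omega^2}{1+\i\nu\omega}\Big)^{-1}\Big].
\end{equation}
For small $\omega>0$ write $\omega^2/(1+\i\nu\omega)=4\sin^2(\mathsf k/2)$, with $\mathsf k=\omega-\i\nu\omega^2/2+O(\omega^3)$. Let $j<l$, $u=j-\frac12$ and $v=N-l+\frac12$. The $(j,l)$ entry of the resolvent is $-\cos(\mathsf ku)\cos(\mathsf kv)/(\sin\mathsf k\sin\mathsf kN)$. Using $|\cos(x+\i y)|\ge|\cos x|\cosh y$, we get
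\[
|S_{jl}|\ge c\,\omega^2|\cos(u\Re\mathsf k)\cos(v\Re\mathsf k)|\qquad\text{for }0<\omega<c(l-j)^{-1/2}.
\]
Uniformly in $u$ and $v$, both cosines are bounded away from zero on at least half of this interval. Hence $\cE^\circ(h)\ge c\sum_{j\ne l}|j-l|^{-5/2}|h_j-h_l|^2$. It follows that the averages of $h$ over two nested intervals with lengths comparable to $2^n$ differ by at most $C2^{n/4}\cE^\circ(h)^{1/2}$. Summing over dyadic scales gives the claim.

{\bf(2)} Write $S_{jl}$ as a direct term plus a reflected term, as above. Since $|j-l|\le d(j+l-1)$, Plancherel's formula gives
\[
\|[S,h]\|_2^2\le C\sum_k|\mathsf s(\omega,k+\pi/N)-\mathsf s(\omega,k)|^2 .
\]
As $k$ runs over $[0,\pi]$, $\mathsf s$ turns monotonically at most once around the unit circle. Differentiating~\eqref{modes} gives $|\partial_k\mathsf s|\le C\omega^{-2}$ for $|\omega|\le1$ and $|\partial_k\mathsf s|\le C|\omega|^{-1}$ for $|\omega|\ge1$. These facts give the bound.
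\end{proof}

Call a sequence of operators $U:\C^N\to\C\otimes\Gamma$ \emph{acoustic} if
\[
\|U\|_2\le CN^{-1/4},\qquad\lim_{\Lambda\to\infty}\limsup_{N\to\infty}N^{1/4}\|U-P_\Lambda UP_\Lambda\|_2=0 .
\]
The next lemma expresses that the heat is carried by long waves.

\begin{lemm}\label{L:ac}
For $\varpi\in\R$ and $h\in\C^N$ set
\[
K=4\nu\int_0^\infty\e^{\i\varpi s}\e^{sA^\top}\n h\n^\top\e^{sA}\d s,\qquad U(h)=K\n-\n h .
\]
Suppose that $\sum_{j\in\cI}|h_j-n_j\cdot Kn_j|\le CN^{-1/2}$. Suppose also that either $h_1=h_N=0$, or $\varpi=0$ and $|h_1|+|h_N|\le C$. Then $\|K\|\le\|h\|\le C$ and $U(h)$ is acoustic, uniformly in $\varpi$ and $h$.
\end{lemm}

\begin{proof}
\emph{Step 1: kernel bounds.} Near $k=0$ the eigenvalues of $A$ are $\pm\i k-\nu k^2/2+O(k^3)$. So there $\hat\phi_s=\sum_\pm\e^{\pm\i ks}b_\pm$, with $|\partial_k^nb_\pm|\le C|k|^{2-n}\e^{-ck^2s}$ for $n\le2$. Away from $k=0$, $\hat\phi_s$ and its derivatives decay exponentially in $s$. Therefore
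\begin{equation}\label{k1}
\int_0^\infty\big(s^2|\hat\phi_s(k)|^2+|\partial_k\hat\phi_s(k)|^2\big)\d s\le Ck^{-2},\qquad|k|\le\pi .
\end{equation}
Two integrations by parts bound the Fourier coefficients of $\hat\phi_s$ on $\Z$ by
\[
C(1+s)^{-1/2}\sum_\pm\big(1+s+(x\pm s)^2\big)^{-1}.
\]
Since $\phi_s$ is their periodization,
\begin{equation}\label{k2}
\int_0^\infty\sum_{x,y}|\phi_s(x)\phi_s(y)|(1+d(y))^{1/2}\d s\le C\int_0^\infty(1+s)^{-3/2}\d s\le C .
\end{equation}

\emph{Step 2: reduction to a convolution equation.} Set
\[
\psi_j=\sum_l\int_0^\infty\kappa_{jl}(s)(h_j-\e^{\i\varpi s}h_l)\,\d s .
\]
On $\cI$ this equals $h_j-n_j\cdot Kn_j$. Let $\mathcal G$ be the Green function of $\cE$ with zero boundary values. The maximum principle and Lemma~\ref{L:form}(1) give
\[
0\le\mathcal G_{jl}\le\mathcal G_{jj}\le C\min(j,N+1-j)^{1/2}.
\]
In the first case of the lemma, $|h|\le\mathcal G|\psi|$ entrywise. In the second, $h-\mathcal G\psi$ is harmonic. The harmonic function with boundary values $0,1$ is $\mathcal G'_{jN}/\mathcal G'_{NN}$, where $\mathcal G'$ is the Green function vanishing at $j=1$ only. By Lemma~\ref{L:form}, $\mathcal G'_{jN}\le Cj^{1/2}$ and $\mathcal G'_{NN}\ge cN^{1/2}$. The other end is symmetric. In both cases we obtain $\|h\|\le C$ and
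\[
|h_j-\e^{\i\varpi s}h_l|\le CN^{-1/2}d(j+l-1)^{1/2}.
\]
By~\eqref{k2}, $\psi_1$ and $\psi_N$ are $O(N^{-1/2})$. By the same bound, the cross term $\phi_s(l-j)\phi_s(l+j-1)$ of $\kappa_{jl}(s)$ contributes $O(N^{-1/2})$ to $\psi$ in $\ell^1$ norm. Extend $h$ to $\Z/2N\Z$ by $h_{1-j}=h_j$, and let $\hat h(p)=\sum_jh_j\e^{-\i pj}$. We conclude that
\begin{equation}\label{conv}
|\mathsf a(p)\hat h(p)|\le CN^{-1/2},\qquad
\mathsf a(p)=4\nu\sum_x\int_0^\infty\phi_s(x)^2\big(1-\e^{\i(px+\varpi s)}\big)\d s .
\end{equation}

\emph{Step 3: ellipticity.} Let $|p|\le\pi$ and $\delta=|p|+|\varpi|\ge1/N$. We claim that $\Re\mathsf a(p)\ge c\min(1,\delta)^{3/2}$. By Plancherel's formula and evenness,
\[
\Re\mathsf a(p)=\frac cN\sum_k\int\big|\mathsf s(\omega-|\varpi|,k+|p|)-\mathsf s(\omega,k)\big|^2\d\omega .
\]
Keep only the windows $\omega=\omega_k+\nu\omega_k^2y/2$, $|y|\le1$. On them $\mathsf s(\omega,k)\to(y+\i)/(y-\i)$ as $k\downarrow0$.

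Fix a small $\epsilon$, and then $\delta_0\ll\epsilon^2$. If $\delta\le\delta_0$ and $\epsilon\sqrt\delta\le k\le2\epsilon\sqrt\delta$, then $\omega_{k+|p|}-(\omega-|\varpi|)\ge\delta/4$, so the shifted term is $1+O(\epsilon^2)$. These $k$ contribute at least $c\delta^{3/2}$. If $\delta>\delta_0$, take $k$ in a fixed interval sufficiently close to $0$. The shifted term is then nearly constant on each window, because $\mathsf s$ is uniformly continuous away from the origin. These $k$ contribute at least $c$.

\emph{Step 4: conclusion.} By~\eqref{gram}, $\|K\|\le\|h\|$, and $U(h)$ is the composition of
\begin{equation}\label{comm}
2\sqrt\nu\,\big(\e^{\i\varpi s}h\,\n^\top\e^{sA}\n-\n^\top\e^{sA}\n\,h\big):\C^N\to L^2(\R_+,\d s;\C^N)
\end{equation}
with the contraction $f\mapsto2\sqrt\nu\int\e^{sA^\top}\n f(s)\d s$, which preserves modes. Hence, for any $h$,
\begin{equation}\label{U2}
\|U(h)\|_2^2\le\frac CN\sum_p\Re\mathsf a(p)\,|\hat h(p)|^2 .
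\end{equation}
Split $h=h'+h''$, where $h'$ contains the modes with $|p|+|\varpi|\le M/N$. By~\eqref{conv} and Step~3, $\|U(h'')\|_2^2\le C(MN)^{-1/2}$ for $1\le M\le N$. For $M=1$, $h'$ has at most the mode $p=0$, whose term in~\eqref{U2} is $O(N^{-1/2})$ by~\eqref{conv}. Thus $\|U(h)\|_2\le CN^{-1/4}$.

For general $M$, $h'$ is a combination of at most $M$ cosines $c_p$ with bounded coefficients. For $h=c_p$, the operator~\eqref{comm} maps $c_k$ to
\[
\sqrt\nu\sum_\pm\big(\e^{\i\varpi s}\hat\phi_s(k)-\hat\phi_s(k\pm p)\big)c_{k\pm p}.
\]
By~\eqref{k1}, for large $N$,
\[
\|U(h')-P_\Lambda U(h')P_\Lambda\|_2^2\le C_M\sum_{k\ge\Lambda N^{-1/2}/2}(Nk)^{-2}\le C_M\Lambda^{-1}N^{-1/2}.
\]
Let $\Lambda\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{The variational problem}\label{s:var}

Both $\cF_N$ and $\cF$ are invariant under adding constants to $\theta$. From now on we impose $\theta_1=0$ and $\theta_N=a$. Critical points are understood with respect to the remaining variables.

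\begin{prop}\label{P:var}
\begin{enumerate}[(1)]
\item On a complex disk $|a|\le a_0$ independent of $N$, $\cF_N$ has a holomorphic critical point $\theta(a)$ with $\|\theta(a)\|+N^{1/4}\cE(\theta(a))^{1/2}\le C|a|$.
\item For real $|a|\le a_0$, $\cF_N(\theta(a))/\eps_N\to\cM(a)$. Moreover,
\[
\cM(a)=\frac{\pi^{3/2}a^2}{32(\sqrt8-1)\zeta(3/2)}+O(a^3).
\]
\item $\cM$ extends holomorphically from $a>0$ to the strip $|\Im a|<\pi$. There is $c>0$ such that $\Im\cM'(\i b)\ge c$ for $\pi/2\le b<\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf(1)} Since $\det B=1$, one has $f_N=\tr\log\cosh(\frac12\log B)$. For bounded real $\theta$ this is comparable to $\|[S,\theta]\|_2^2$. For small complex $\theta$ its modulus is at most $C\|[S,\theta]\|_2^2$. Its quadratic part, for real $\theta$, is $\frac18\|[S,\theta]\|_2^2$.

By Lemma~\ref{L:form}(1), the Hilbert norm $N^{1/4}\cE^{1/2}$ dominates $\|\theta\|$. So $N^{1/2}\cF_N$ is holomorphic and uniformly bounded on a fixed ball for this norm, and its quadratic part is $\nu/2$ times the squared norm. The linear profile has norm $O(|a|)$ by Lemma~\ref{L:form}(2). The implicit function theorem therefore applies uniformly in $N$.

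{\bf(2)} By the Cauchy--Binet formula, $\det(\xi+S^*\xi S)$ is a nonnegative combination of exponentials of linear forms in $\theta$. Hence $f_N$ is convex, and real critical points are minimizers. The same argument, applied to the Peano series of~\eqref{ode}, shows that $\gamma_m$ is convex on continuous $2$-periodic functions.

Let $\theta^N$ be real vectors converging uniformly, as functions of $j/N$, to a continuous $\theta$. Set $\omega=(2m/\nu N)^{1/2}$, with $m$ in a compact subset of $]0,\infty[$, and write
\[
2N\arcsin(\omega/2)=\pi n_0+\eta,\qquad n_0\in\Z,\quad 0\le\eta<\pi .
\]
Identify the normalized mode $k=\pi(n_0+n)/N$ with the normalized function $\e^{\i\pi nx}$ in $L^2(\R/2\Z)$. Since $n_0\to\infty$, the diagonal matrix $\e^{\pm\theta^N/2}$ converges strongly to multiplication by $\e^{\pm\theta/2}$. (For cosine polynomials this is the product formula for cosines, and the general case follows by uniform approximation.)

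The scalar phase in~\eqref{Sres} does not affect $B$. The eigenvalues of the bracket are $1+O((1+|n|)^{-1})$. For fixed $n$ they differ by $o(1)$ from $(\pi n-\eta-\i m)/(\pi n-\eta+\i m)$. Thus, up to a vanishing error in Hilbert--Schmidt norm, the bracket is
\[
S_{m,\eta}=(\partial+m)(\partial-m)^{-1},\qquad\partial=\frac{\d}{\d x}-\i\eta .
\]
It follows that $f_N(\omega,\theta^N)-f_{m,\eta}(\theta)\to0$ uniformly in $m$, where $f_{m,\eta}$ is $\tr\log\cosh(\frac12\log B)$ computed with $S_{m,\eta}$.

For smooth $\theta$, put $E=\partial-\theta'/2$, $H_\pm=(E\pm m)^*(E\pm m)$ and $H_0=E^*E+m^2$. Then
\[
\det B=\det(H_+H_-^{-1}),\qquad\det\tfrac12(1+B)=\det(H_0H_-^{-1}).
\]
By Hill's formula~\cite{MW}, the relative determinant of two operators $-\partial^2+V$ on $\R/2\Z$ is the ratio of the numbers $\Delta-2\cos2\eta$, where $\Delta$ is the trace of the monodromy of $y''=Vy$. For $H_\pm$ this equation has the solution $\e^{\theta/2\mp mx}$, so $\Delta=2\cosh2m$. For $H_0$ the substitution $y=\e^{\theta/2}u$ gives~\eqref{ode}. Therefore
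\[
0\le f_{m,\eta}(\theta)=\log\frac{\cosh2\gamma_m(\theta)-\cos2\eta}{\cosh2m-\cos2\eta},\qquad
\int_0^\pi f_{m,\eta}(\theta)\frac{\d\eta}\pi=2(\gamma_m(\theta)-m).
\]
These identities extend to continuous $\theta$ by continuity. The phase $\eta$ equidistributes on every interval of $m$ as $N\to\infty$. Since $f_N\ge0$, we get $\liminf\cF_N^\circ(\theta^N)/\eps_N\ge\cF(\theta)$. If $\theta^N$ samples a smooth $\theta$, Lemma~\ref{L:form}(2) controls small and large $m$, and $\cF_N(\theta^N)/\eps_N\to\cF(\theta)$.

By convexity and translation invariance, mollification does not increase $\cF$. The infimum over smooth profiles is finite and convex, hence continuous, in $a$. It therefore equals $\cM(a)$. Finally, bounded minimizers of $\cF_N$ or $\cF_N^\circ$ have $\cE^\circ=O(N^{-1/2})$, and are equicontinuous by Lemma~\ref{L:form}(1). We have shown that, for either functional, the minimum divided by $\eps_N$ tends to $\cM(a)$ whenever there are minimizers bounded uniformly in $N$.

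The same argument applies to the quadratic parts. For $\theta=\sum_n\hat\theta_n\cos\pi nx$, the average over $\eta$ of $\frac18\|[S_{m,\eta},\theta]\|_2^2$ is
\[
\sum_{n\ge1}\frac{m(\pi n)^2\hat\theta_n^2}{2((\pi n)^2+4m^2)} .
\]
Integration against $\d m/(2\pi\sqrt{2m})$ gives $(16\sqrt2)^{-1}\sum(\pi n)^{3/2}\hat\theta_n^2$. Minimizing under the constraint $2\sum_{n\text{ odd}}\hat\theta_n=-a$ gives the stated coefficient. The remainder is $O(a^3)$, uniformly in $N$, by Part~(1).

{\bf(3)} Differentiating~\eqref{FN} gives
\[
\partial_{\theta_j}\cF_N^\circ=\frac1{2\pi}\Big(\frac{\xi_j}{\Psi_j(\xi)}-1\Big),\qquad
\frac1{\Psi_j(\xi)}=\int_{-1}^1\big[(\xi+S^*\xi S)^{-1}\big]_{jj}\,\d\omega .
\]
The map $\Psi$ fixes constant vectors and is increasing on positive vectors. It also preserves $\mathbb H^N$ for each open half-plane $\mathbb H$ with $0\in\partial\mathbb H$.

Keep $\xi_1=1$ and $\xi_N=\e^a$, and iterate $\xi_j\mapsto\Psi_j(\xi)$ on $\cI$, starting from $1$. For $a\ge0$ the iterates increase to a critical point with $0\le\theta_j\le a$. By the proof of Part~(2), $\min\cF_N^\circ/\eps_N\to\cM(a)$ for all $a>0$. For $|\Im a|<\pi$ the iterates are holomorphic and lie in the sector between $1$ and $\e^a$. By the theorems of Montel, Vitali and Hurwitz, they converge to a holomorphic critical point with nonzero entries in this sector.

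Let $J_N(a)=(\xi_N/\Psi_N-1)/2\pi$ at this point. It continues the derivative of the minimum. As a function of $\e^a\in\C\setminus]-\infty,0]$, it has nonnegative imaginary part in the upper half-plane. By convexity, $J_N/\eps_N$ is locally bounded for $a>0$. The Nevanlinna representation makes it locally bounded in the strip. So $\cM$ extends to the strip, and $J_N/\eps_N\to\cM'$ there.

The functional $\cF_N^\circ$ is even, real on real vectors, and has a nondegenerate Hessian at $0$. Its critical point is therefore odd in $a$ and real for real $a$, hence imaginary for $a=\i b$. After adding a constant, write it as $\i\beta$, with $-\beta_1=\beta_N=b/2$ and $|\beta_j|\le b/2$.

Put $E_1=\e^{\i\beta}$, $E_2=S^*E_1S$ and $M=\frac12(E_1+E_2)$. Vary $\theta$ in the direction $\i\sin\beta$, so that $\delta E_n=\frac12(E_n^2-1)$. Since $E_1(E_1+E_2)^{-1}E_2=(2M^*)^{-1}$, one finds $\Re\delta\log\det M=\Re\tr(M^*-M^{-1})$. Only the boundary derivatives $\pm J_N$ contribute to $\delta\cF_N^\circ$. Hence
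\[
2\sin\frac b2\,\Im J_N(\i b)=\int_{-1}^1\tr\Big[\big((M^*M)^{-1}-1\big)\frac{M+M^*}2\Big]\frac{\d\omega}{4\pi}.
\]
Now $(M^*M)^{-1}-1\ge1-M^*M=\frac14(E_1-E_2)^*(E_1-E_2)$, and $M+M^*\ge\cos\beta$. Thus
\[
\Im J_N(\i b)\ge c\int_{-1}^1\sum_{j,l}|S_{jl}|^2\,|\e^{\i\beta_j}-\e^{\i\beta_l}|^2(\cos\beta_j+\cos\beta_l)\,\d\omega
\ge c\,\cE^\circ(\cos^2\beta),
\]
with constants independent of $b$. For fixed $b<\pi$, the first inequality gives $\cE^\circ(\beta)=O(N^{-1/2})$. By Lemma~\ref{L:form}(1), neighboring $\beta_j$ then differ by $o(1)$, so some $\beta_j$ is $o(1)$. For $b\ge\pi/2$ the oscillation of $\cos^2\beta$ is thus at least $\frac12-o(1)$. The same lemma yields $\Im J_N(\i b)\ge cN^{-1/2}$ for large $N$.
\end{proof}

\subsection{Some properties of the algebraic Riccati equation}\label{s:ric}

Let $\xi=\e^{\theta(a)}$ and $\vartheta=(2\xi)^{-1}$. The Riccati equation of the auxiliary network is
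\begin{equation}\label{ric}
[X,\Omega]+2\nu\big(\n\xi\n^\top-X\n\xi^{-1}\n^\top X\big)=0 .
\end{equation}
In terms of $W=X\n-\n\xi$, with columns $w_j$, it reads
\begin{equation}\label{ricW}
XA+A^\top X+4\nu\,\n\xi\n^\top=4\nu W\vartheta W^\top .
\end{equation}
Let $\Theta(p,r)=(-p,r)$, let $\Sigma_\star=(X+\Theta X\Theta)^{-1}$ be the inverse of the gap of~\eqref{ric}, and set
\[
\mathcal D_j(\Sigma)=4\nu\vartheta_j\big(n_jn_j^\top-n_jn_j^\top X\Sigma-\Sigma Xn_jn_j^\top\big).
\]

\begin{prop}\label{P:ric}
For small enough $a_0$, \eqref{ric} has a solution $X=X^\top$, holomorphic for $|a|\le a_0$, with the following properties.
\begin{enumerate}[(1)]
\item The solution of~\eqref{Y} is holomorphic in $a$, and $\|X-1\|+\sup_s\|Y_s-1\|\le C|a|$.
\item $\cF_N(\theta(a))=2\nu\sum_{j=1}^N\vartheta_j\,n_j\cdot w_j$ and $[\Omega,\Sigma_\star]+\sum_{j=1}^N\mathcal D_j(\Sigma_\star)=0$. For $j\in\cI$,
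\begin{equation}\label{sc}
n_j\cdot\Sigma_\star n_j=\vartheta_j-2\vartheta_j\,n_j\cdot\Sigma_\star w_j,\qquad
w_j\cdot\Sigma_\star w_j=n_j\cdot w_j .
\end{equation}
\item $W$ is acoustic, uniformly in $a$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf(1)} Let $\Re\xi_j>0$ for all $j$, and consider the flow whose vector field is the left-hand side of~\eqref{ric}, started at $1$. Its solution is $V_2V_1^{-1}$, where $V_1(0)=V_2(0)=1$ and
\[
\dot V_1=-\Omega V_1+2\nu\,\n\xi^{-1}\n^\top V_2,\qquad\dot V_2=-\Omega V_2+2\nu\,\n\xi\n^\top V_1 .
\]
The Hermitian part of $V_1^*V_2$ is nondecreasing. So $V_1$ stays invertible and $V_2V_1^{-1}$ has positive Hermitian part. Its Cayley transform is a contraction, holomorphic in $\theta$ and zero at $\theta=0$. By Schwarz's lemma, $\|V_2V_1^{-1}-1\|\le C\|\theta\|$ for small $\theta$. The same proof applies to $Y_s$, with $V_n\to R_jV_n$ at exchanges.

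The pair $(\Omega,\n)$ is controllable and $(\n^\top,\Omega)$ is observable. For real $\theta$ the flow therefore converges to the maximal solution $X$ of~\eqref{ric}, and $D=\Omega-2\nu\,\n\xi^{-1}\n^\top X$ is stable~\cite{LR}. Vitali's theorem extends the convergence to small complex $\theta$.

{\bf(2)} By analyticity we may take $\theta$ real. Let $\Xi=1+2\nu\xi^{-1}W^\top(\i\omega-A)^{-1}\n$. Multiplying~\eqref{ricW} by $(\i\omega-A)^{-1}\n$ on the right and by its adjoint on the left gives $\frac12(\xi+S^*\xi S)=\Xi^*\xi\,\Xi$. Also $\det\Xi=\det(\i\omega-D)/\det(\i\omega-A)$. As in~\cite{DHP}, integration over $\omega$ yields
\[
\cF_N=\tfrac12\tr(A-D)=\nu\sum_j\big(\xi_j^{-1}n_j\cdot Xn_j-|n_j|^2\big),
\]
which is the first formula. Conjugating~\eqref{ric} by $\Theta$ reverses the sign of $\Omega$. Subtracting the two equations gives $D\Sigma_\star+\Sigma_\star D^\top+4\nu\,\n\vartheta\n^\top=0$, which is the second.

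Since $\Theta$ commutes with $\Sigma_\star$ and $\Theta n_j=-n_j$, one has $n_j\cdot\Sigma_\star Xn_j=\frac12$ for $j\in\cI$. This is the first identity in~\eqref{sc}. Finally, $X'=\partial_{\theta_j}X$ solves
\[
X'D+D^\top X'+2\nu\big(\xi_jn_jn_j^\top+\xi_j^{-1}Xn_jn_j^\top X\big)=0 .
\]
Pairing with $\Sigma_\star$ gives $\tr(\n\xi^{-1}\n^\top X')=1+\xi_j^{-1}w_j\cdot\Sigma_\star w_j$. Therefore
\[
\partial_{\theta_j}\cF_N=\nu\xi_j^{-1}(w_j\cdot\Sigma_\star w_j-n_j\cdot w_j),
\]
and this vanishes at $\theta(a)$.

{\bf(3)} If $MA+A^\top M=-F$, then pairing with $M^*$, respectively using~\eqref{gram} for $A^\top$, gives
\begin{equation}\label{lyap}
2\nu\big(\|M\n\|_2^2+\|\n^\top M\|_2^2\big)\le\|M\|\,\|F\|_1,\qquad
4\nu\sum_j|n_j\cdot Mn_j|\le\|F\|_1 .
\end{equation}
Let $K$ be the matrix of Lemma~\ref{L:ac} for $h=\xi$, $\varpi=0$, and let $M=K-X$. Then $F=4\nu W\vartheta W^\top$, $\|M\|\le C|a|$ and $W=U(\xi)-M\n$. For small $a_0$, \eqref{lyap} and~\eqref{comm} give
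\[
\|W\|_2\le2\|U(\xi)\|_2\le C\cE(\xi)^{1/2}\le CN^{-1/4}.
\]
Next, $\xi_j-n_j\cdot Kn_j=-n_j\cdot Mn_j-n_j\cdot w_j$ on $\cI$. By~\eqref{sc} and~\eqref{lyap}, its $\ell^1$ norm is $O(N^{-1/2})$. So $U(\xi)$ is acoustic by Lemma~\ref{L:ac}.

Denote Taylor coefficients in $a$ by a superscript $(n)$. As $W^{(0)}=0$, the coefficient $F^{(n)}$ involves only the $W^{(m)}$ with $m<n$. If these are acoustic, then~\eqref{lyap} for $(1-P_\Lambda)M^{(n)}$ shows that $M^{(n)}\n$ is acoustic, and hence so is $W^{(n)}$. By induction this holds for all $n$. Cauchy's estimates let us sum the series on a smaller disk.
\end{proof}

\subsection{Comparison with the exchange dynamics}\label{s:comp}

Let $\PP$ be the law of the exchanges on $[0,t]$. Call a sequence of laws $\QQ$ \emph{admissible} if, under $\QQ$, the $\cN_j$ have predictable intensities $\nu\ell_j(s)$ with
\[
\ell_j\le C,\qquad\Big\langle\sum_j(\ell_j-1)^2\Big\rangle\le CN^{-1/2},\qquad\text{where }\ \langle\,\cdot\,\rangle=\frac1t\int_0^t\EE_\QQ[\,\cdot\,]\,\d s .
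\]

\begin{prop}\label{P:comp}
Let $0<a<a_0$ and $z=-\sinh^2(a/2)$.
\begin{enumerate}[(1)]
\item $\log\EE_\PP[\e^{b|\cT(z)|}]\le C_b\,t\eps_N$ for every $b>0$.
\item $\EE_\QQ[\cT(z)]/(t\eps_N)\to-\cM(a)$ for every admissible $\QQ$.
\end{enumerate}
\end{prop}

The proof rests on a concentration property of the bounded matrix processes
\[
\Sigma_s=(X+Y_s)^{-1},\qquad Z_s=\Sigma_s-\Sigma_\star .
\]

\subsubsection{Concentration of the tilted covariance}

Partition $\cI$ into intervals $\mathsf B$ of length comparable to $N^{1/4}$, and set $O_{\mathsf B}=|\mathsf B|^{-1}\sum_{j\in\mathsf B}n_jn_j^\top$. Call a uniformly bounded symmetric matrix process $Z$ \emph{negligible} if
\[
\max_{\mathsf B}\big\langle|\tr(O_{\mathsf B}Z)|\big\rangle\to0,\qquad
\big\langle\|P_\Lambda ZP_\Lambda\|_2^2\big\rangle=o(N^{1/2})\quad\text{for every }\Lambda .
\]

\begin{lemm}\label{L:neg}
For admissible $\QQ$ and $|a|<a_0$, the process $Z=\Sigma-\Sigma_\star$ is negligible.
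\end{lemm}

\begin{proof}
\emph{Step 1: test processes.} A \emph{test process} is a pair $(K_s,h_s)$ of uniformly bounded symmetric matrices and vectors, not necessarily adapted, with two properties: $h_1=h_N=0$, and $U=K\n-\n h$ is acoustic for the norm $\langle\|\cdot\|_2^2\rangle^{1/2}$. Let $u_j$ and $\hat u_j$ be the columns of $U$ and of $\hat U=P_\Lambda UP_\Lambda$. Since $\|\n P_\Lambda\|\le\Lambda N^{-1/2}$, the explicit form of the $c_k$ gives
\begin{equation}\label{hat}
\|\hat U\|\le C_\Lambda N^{-1/2},\qquad|\hat u_j|\le C_\Lambda N^{-3/4},\qquad|\hat u_j-\hat u_l|\le C_\Lambda|j-l|N^{-5/4}.
\end{equation}
As $P_\Lambda$ has rank $O(\Lambda\sqrt N)$, one has $\sum_j|n_j\cdot M\hat u_j|^2\le C_\Lambda N^{-1}\|M\|^2$ for every matrix $M$. Hence
\begin{equation}\label{thin}
\Big\langle\sup_{\|M\|\le1}\sum_j|n_j\cdot Mu_j|^2\Big\rangle=o(N^{-1/2}).
\end{equation}
Both~\eqref{hat} and~\eqref{thin} also hold for $W$.

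\emph{Step 2: the equation for $Z$.} Between exchanges, \eqref{Y} and~\eqref{ric} give
\begin{equation}\label{Sdot}
\dot\Sigma=[\Omega,\Sigma]+\sum_{i\in\pI}\mathcal D_i(\Sigma)-2\nu\sum_{j\in\cI}\Sigma\big(n_jw_j^\top+w_jn_j^\top+2\vartheta_jw_jw_j^\top\big)\Sigma .
\end{equation}
One has $R_jXR_j=X-2M_j$, with $M_j=n_jw_j^\top+w_jn_j^\top-2(n_j\cdot w_j)n_jn_j^\top$. So an exchange at $j$ changes $\Sigma$ by
\[
\Delta_j=R_j(\Sigma^{-1}-2M_j)^{-1}R_j-\Sigma .
\]
The matrix $M_j$ has rank at most $2$ and norm $O(|w_j|)=O(N^{-1/4})$. Let $(K,h)$ be a test process and $K'=\Sigma K\Sigma$. The matrix $R_jKR_j$ is given by the same formula as $R_jXR_j$, with $K,u_j$ in place of $X,w_j$. Expanding to second order in $M_j$ and using the second identity in~\eqref{sc},
\begin{align*}
\tr(K\Delta_j)={}&\tr\big((R_jKR_j-K)\Sigma\big)+4\,n_j\cdot K'w_j+4(w_j\cdot Zw_j)(n_j\cdot K'n_j)\\
&+4(n_j\cdot\Sigma n_j)(w_j\cdot K'w_j-2u_j\cdot\Sigma w_j)+O(e_j),
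\end{align*}
where
\[
e_j=\big(|n_j\cdot\Sigma w_j|+|n_j\cdot\Sigma_\star w_j|+|w_j|^2\big)(|u_j|+|w_j|).
\]
By~\eqref{thin}, both $\langle\sum e_j\rangle$ and $\langle\sum|\tr(K\Delta_j)|^2\rangle$ are $o(N^{-1/2})$. Introduce
\[
\cL K=KA+A^\top K+4\nu\sum_{j\in\cI}(n_j\cdot Kn_j)\,n_jn_j^\top .
\]
Pairing the equation for $\Sigma_\star$ with $K$, and using the first identity in~\eqref{sc}, gives
\[
\tr(\Sigma_\star\cL K)+4\nu\sum_{i\in\pI}\vartheta_i\,n_i\cdot u_i-8\nu\sum_{j=1}^N\vartheta_j\,u_j\cdot\Sigma_\star w_j=O\Big(\sum_je_j\Big).
\]
Write the equation for $Z$ as
\begin{equation}\label{dZ}
\d Z=(\cL^\top Z+\mathcal R)\,\d s+\sum_j\Delta_j(\d\cN_j-\nu\ell_j\d s).
\end{equation}
When the preceding formulas are combined with~\eqref{Sdot}, the terms $n_j\cdot K'w_j$ cancel. The contribution of $\ell_j-1$ is $o(N^{-1/2})$ by admissibility and the Cauchy--Schwarz inequality. We obtain
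\begin{equation}\label{RB}
\big\langle|\tr(K\mathcal R)-\mathcal B_a(Z)|\big\rangle=o(N^{-1/2})
\end{equation}
uniformly in $|a|\le a_0$, where $\mathcal B_a$ is the linear form
\begin{align*}
\mathcal B_a(V)={}&4\nu\sum_{j\in\cI}\Big[(w_j\cdot Vw_j)(n_j\cdot K'n_j)+(n_j\cdot Vn_j)(w_j\cdot K'w_j-2u_j\cdot\Sigma w_j)\Big]\\
&-8\nu\sum_{j=1}^N\vartheta_j\,u_j\cdot Vw_j .
\end{align*}

If $V$ is negligible, then $\langle|\mathcal B_a(V)|\rangle=o(N^{-1/2})$. To see this, replace $U,W$ by $\hat U,\hat W$, which costs an arbitrarily small multiple of $N^{-1/2}$ for large $\Lambda$. By~\eqref{hat}, the terms containing $V\hat w_j$ total at most $C_\Lambda N^{-3/4}\|P_\Lambda VP_\Lambda\|_2$. The coefficient of $n_j\cdot Vn_j$ is $O(N^{-3/2})$ and varies by $O(N^{-7/4})$ within a block, so $n_j\cdot Vn_j$ may be replaced by its block average.

\emph{Step 3: induction on Taylor coefficients.} By Cauchy's estimates it suffices to show that each coefficient $Z^{(n)}$ is negligible. These are real symmetric processes, and $Z^{(0)}=0$. Assume the claim for all $m<n$. The form $\mathcal B_a$ is holomorphic in $a$ and vanishes at $a=0$, because $W$ does. Hence the $n$-th coefficient of $\mathcal B_a(Z)$ is
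\[
\sum_{m<n}\oint\mathcal B_a(Z^{(m)})\,a^{m-n-1}\frac{\d a}{2\pi\i}.
\]
By~\eqref{RB}, it follows that
\begin{equation}\label{Rn}
\big\langle|\tr(K\mathcal R^{(n)})|\big\rangle=o(N^{-1/2})\qquad\text{for every test process.}
\end{equation}
We now use the $n$-th coefficient of~\eqref{dZ}. Bounds on $\Delta_j$ pass to $\Delta_j^{(n)}$ by Cauchy's formula.

\emph{Step 4: block averages.} Fix any sequence of blocks $\mathsf B$, and let $O_s=\e^{s\cL}O_{\mathsf B}$. The semigroup $\e^{s\cL}$ preserves positivity, and $\cL1\le0$. Thus $0\le O_s\le2/|\mathsf B|$. Summing its Dyson series gives
\[
\int_0^\infty O_s\,\d s=|\mathsf B|^{-1}\int_0^\infty\e^{sA^\top}\n(\mathcal G1_{\mathsf B})\n^\top\e^{sA}\d s\le CN^{1/2}.
\]
Differentiating $\|O_s\|_2^2$ gives
\[
\nu\int_0^\infty\sum_j\|R_jO_sR_j-O_s\|_2^2\,\d s\le\|O_{\mathsf B}\|_2^2\le2/|\mathsf B| .
\]
The difference between $\Delta_j$ and $R_j\Sigma R_j-\Sigma$ is a sum of two matrices $v'v^*$ with $|v||v'|\le C|w_j|$. Moreover $|v^*O_sv'|^2\le\|O_s\|\,|v|^2\,v'^*O_sv'$. So, at any fixed value of $\Sigma$,
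\[
\int_0^\infty\sum_j|\tr(O_s\Delta_j)|^2\d s\le\frac C{|\mathsf B|}\big(1+N^{1/2}\|W\|_2^2\big)\le\frac C{|\mathsf B|}.
\]
By It\^o's isometry, the stochastic integral in Duhamel's formula for $\tr(O_{\mathsf B}Z^{(n)}_s)$ has second moment $O(1/|\mathsf B|)$.

Let $y(s)$ be the rest of that formula. Let $\chi(s)$ be the sign of $y(s)$ on $[0,t]$ and zero elsewhere, and set
\[
K_s=N^{-1/2}\int_0^\infty\chi(s+s')\,O_{s'}\,\d s' .
\]
Then
\begin{equation}\label{dual}
N^{-1/2}\int_0^t|y(s)|\,\d s=\tr(K_0Z_0^{(n)})+\int_0^t\tr(K_s\mathcal R_s^{(n)})\,\d s .
\end{equation}
Let $h_{s,j}=n_j\cdot K_sn_j+N^{-1/2}\chi(s)1_{\mathsf B}(j)/(4\nu|\mathsf B|)$ on $\cI$, and $h_{s,j}=0$ on $\pI$. Both $K$ and $h$ are uniformly bounded, and
\[
-\dot K=KA+A^\top K+4\nu\,\n h\n^\top .
\]
Their Fourier transform in time is $\hat\chi(\varpi)$ times a deterministic pair satisfying the hypotheses of Lemma~\ref{L:ac}. By Plancherel's formula, $(K,h)$ is a test process. The first term on the right of~\eqref{dual} is $O(N)=o(tN^{-1/2})$, so~\eqref{Rn} gives $\langle|y|\rangle\to0$. This is the first condition of negligibility.

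\emph{Step 5: long waves.} Fix $\Lambda$. Let $\mathsf H$ vanish on the kernel of $P_\Lambda$, and equal $\left[\begin{smallmatrix}1&\nu\omega_k/2\\ \nu\omega_k/2&1\end{smallmatrix}\right]$ on each mode in its range. Then $\mathsf H=P_\Lambda+o(1)$, and by~\eqref{modes}
\[
\mathsf HA+A^\top\mathsf H=-\nu\,\Omega^\top\Omega\,\mathsf H .
\]
Apply It\^o's formula to $\tr(\mathsf HZ^{(n)}\mathsf HZ^{(n)})$, which is $O(\sqrt N)$. Four terms appear.
\begin{itemize}
\item The part of $\cL$ containing $A$ contributes at most $-c\|\Omega P_\Lambda Z^{(n)}P_\Lambda\|_2^2$.
\item With $K=\mathsf HZ^{(n)}\mathsf H$, the rest of $\cL$ contributes $8\nu\sum_j(n_j\cdot Z^{(n)}n_j)(n_j\cdot Kn_j)$. Its average is $o(N^{-1/2})$ by Step~4, because the vectors $P_\Lambda n_j$ satisfy~\eqref{hat}.
\item The source contributes $o(N^{-1/2})$ by~\eqref{Rn}, because $(K,0)$ is a test process.
\item The quadratic variation is at most $C\sum_j\|P_\Lambda\Delta_j^{(n)}P_\Lambda\|_2^2$.
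\end{itemize}
For the last term, note that
\[
\|P_\Lambda\Delta_jP_\Lambda\|_2\le C\big(|P_\Lambda n_j|+|w_j|\big)\big(|P_\Lambda n_j|+|P_\Lambda\Sigma n_j|+|w_j|\big),
\qquad\sum_j|P_\Lambda\Sigma n_j|^2\le C_\Lambda\sqrt N .
\]
Truncating $W$ and using~\eqref{hat} shows that this term is $o(N^{-1/2})$ as well. Hence
\[
\big\langle\|\Omega P_\Lambda Z^{(n)}P_\Lambda\|_2^2\big\rangle=o(N^{-1/2}).
\]
For every $\epsilon>0$, the modes $k>\epsilon N^{-1/2}$ thus contribute $o(\sqrt N)$ to $\langle\|P_\Lambda Z^{(n)}P_\Lambda\|_2^2\rangle$. The other modes contribute at most $C\epsilon\sqrt N$, since $Z^{(n)}$ is bounded. This is the second condition, and the induction is complete.
\end{proof}

\subsubsection{Proof of Proposition~\ref{P:comp}}

Set
\[
F_s=-\nu\int_0^s\sum_{i\in\pI}\big(\xi_i^{-1}n_i\cdot Y_{s'}n_i-|n_i|^2\big)\d s'+\frac12\log\det\Sigma_s .
\]
By~\eqref{TY}, $\cT(z)=F_t-F_0+O(N)$. Between exchanges, \eqref{Sdot} and Proposition~\ref{P:ric}(2) give
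\[
\dot F=-\cF_N(\theta(a))-2\nu\sum_{j\in\cI}\big(n_j\cdot\Sigma w_j+\vartheta_j\,w_j\cdot Zw_j\big).
\]
At an exchange, $F$ jumps by
\begin{align*}
b_j&=-\tfrac12\log\det(1-2\Sigma M_j)\\
&=2\,n_j\cdot\Sigma w_j+2(n_j\cdot\Sigma n_j)(w_j\cdot Zw_j)+2(n_j\cdot\Sigma w_j)^2+O(|w_j|^3).
\end{align*}
So the drift of $F$ under $\PP$ is
\begin{equation}\label{drift}
-\cF_N(\theta(a))+2\nu\sum_{j\in\cI}\Big[(n_j\cdot\Sigma n_j-\vartheta_j)(w_j\cdot Zw_j)+(n_j\cdot\Sigma w_j)^2+O(|w_j|^3)\Big].
\end{equation}
This drift and $\sum_jb_j^2$ are both $O(N^{-1/2})$. Part~(1) follows from the exponential martingale of the Poisson processes.

By Lemma~\ref{L:neg}, \eqref{hat} and~\eqref{thin}, the sum in~\eqref{drift} has average $o(N^{-1/2})$ under $\QQ$. The same holds for $\sum_jb_j^2$, and hence for the additional drift $\nu\sum_j(\ell_j-1)b_j$. Part~(2) now follows from Proposition~\ref{P:var}(2).\hfill$\square$

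\subsection{Proof of Theorem~\ref{T:cgf}}

{\bf(1)} For admissible $\QQ$ one has
\[
\frac{\EE_\QQ[\cT(z)]}{t\eps_N}=-\int\frac{\log(1-z\tau)}\tau\,\varsigma_N(\d\tau),\qquad
\varsigma_N=\frac1{2t\eps_N}\EE_\QQ\Big[\sum_n\tau_n\delta_{\tau_n}\Big].
\]
By Proposition~\ref{P:comp}(2), the left-hand side converges for $z$ in an interval of negative numbers, to a limit independent of $\QQ$. So the $\varsigma_N$ have bounded mass. A finite measure on $[0,1]$ is determined by this transform on an interval, since the transform is analytic and its Taylor coefficients give the moments. Hence $\varsigma_N$ converges weakly to a measure $\varsigma$ independent of $\QQ$, and
\begin{equation}\label{allz}
\EE_\QQ[\cT(z)]/(t\eps_N)\to G(z)\qquad\text{for all }z<1 .
\end{equation}
The identity $G(-\sinh^2(a/2))=-\cM(a)$ holds for small $a>0$. By Proposition~\ref{P:var}(3) it extends to $|\Im a|<\pi$.

{\bf(2)} Fix $z=z(\lambda)$, write $\cT=\cT(z)$, and define $\d\QQ=\e^{\cT}\d\PP/\EE_\PP[\e^{\cT}]$. We check that $\QQ$ is admissible. The factor $\ell_j(s)$ is the ratio of the conditional expectations of $\e^{\cT}$, given the past, with and without an added exchange at $(j,s)$. It is bounded by Lemma~\ref{L:cond}(2).

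For any fixed $z_0<0$ one has $|\cT(z)|\le C|\cT(z_0)|$. So Proposition~\ref{P:comp}(1) and Jensen's inequality bound the relative entropy:
\[
\operatorname{Ent}(\QQ|\PP)\le\log\EE_\PP[\e^{2\cT}]-2\log\EE_\PP[\e^{\cT}]\le Ct\eps_N .
\]
This entropy equals $\nu t\langle\sum_j(\ell_j\log\ell_j-\ell_j+1)\rangle$, see~\cite{Br}. As the $\ell_j$ are bounded, it dominates $ct\langle\sum_j(\ell_j-1)^2\rangle$. Thus $\QQ$ is admissible, and so is $\PP$. Finally,
\[
\EE_\PP[\cT]\le\log\EE_\PP[\e^{\cT}]\le\EE_\QQ[\cT].
\]
The claim follows from~\eqref{allz} and Lemma~\ref{L:cond}(1).

{\bf(3)} The identity of Part~(1) gives $G'(\sin^2(b/2))=2\Im\cM'(\i b)/\sin b$. The lower bound follows from Proposition~\ref{P:var}(3), and the value of $G'(0)$ from Proposition~\ref{P:var}(2).\hfill$\square$

\subsection{Proof of Theorem~\ref{T:ldp}}

The function $g(\lambda)=G(z(\lambda))$ is convex and analytic on $]-1/T_R,1/T_L[$. At the two endpoints, $z=1$ and $z'=\mp(T_L+T_R)$. By Theorem~\ref{T:cgf}(3), $g'$ maps the interval onto $\R$. Hence $I$ is finite, and each $\varphi=g'(\lambda)$ is an exposed point of $I$, with exposing parameter $\lambda$ inside the interval. Since $0$ also lies inside, $I$ is good, and the G\"artner--Ellis theorem~\cite[Theorem~2.3.6]{DZ} gives both bounds for all Borel sets. The FR follows from the symmetry $z(T_L^{-1}-T_R^{-1}-\lambda)=z(\lambda)$.\hfill$\square$

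\end{document}
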